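\documentclass[draftcls, onecolumn, journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ent}{\mathcal{H}}
\newcommand{\lspan}[1]{\langle #1 \rangle}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\CSS}{C_{\text{SS}}}

\begin{document}
\title{A Short Proof of the Subspace Coding Bound\\
for Linear Operator Channels over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, Ho, Meng, Yang and Yeung gave a lower bound on the rate that subspace
coding achieves over a linear operator channel $Y=XH$, valid for every
distribution of $H$. They also stated that the bound is tight for regular
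channels with long packets.

We prove the bound in full generality by counting the inputs that are
compatible with an output. No transition probability has to be computed.
Tightness is then treated with one estimate of a relative entropy.

The tightness statement is false as printed. We prove it for $\alpha$-type
inputs, the class to which the original argument applies. For unrestricted
inputs we show that it holds exactly when the column space of $H$ is uniform
given its dimension.
\end{abstract}

\section{Introduction}

Fix a field $\F$ of order $q$. A \emph{linear operator channel (LOC)} turns
a matrix $X\in\F^{T\times M}$ into
\begin{equation*}
  Y=XH,
\end{equation*}
where $H\in\F^{M\times N}$ is random, independent of $X$, and drawn afresh at
each use. Neither end is told its value. In linear network coding, the
columns of $X$ are the packets sent and the columns of $Y$ are the
combinations of them that arrive. \emph{Subspace coding} \cite{kk} places the
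message in the column space of $X$ and reads it from the column space of $Y$.

Let $\bar C$ be the capacity and $\bar C_{\text{SS}}$ the largest rate of
subspace coding, both divided by $T\log_2q$. The main theorem of Yang
\textit{et al.} \cite[Theorem 4]{yang}, together with their upper bound, says
that for $T\geq M$ and every distribution of $H$,
\begin{equation}\label{eq:main}
  (1-M/T)\E[\rk(H)]+\epsilon(T,q)\leq\bar C_{\text{SS}}\leq\bar C
  \leq\E[\rk(H)],
\end{equation}
with an explicit $\epsilon(T,q)<1.8/(T\log_2q)$. A companion statement
\cite[Theorem 5]{yang} asserts equality on the left for all large $T$,
provided that every rank from $0$ to $M$ has positive probability. This paper
concerns these two statements.

\subsection{Some Related Works}

In \cite{yang}, the lower bound comes from a decomposition of mutual
information for a symmetric class of inputs, called $\alpha$-type. The
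decomposition requires the joint and marginal laws of the input and output
subspaces. Tightness is approached by reducing to $\alpha$-type inputs,
parametrizing them, comparing the rates of different row spaces, and checking
the Karush--Kuhn--Tucker conditions.

The shortest earlier proof of the lower bound known to us is due to
Uch\^oa-Filho and N\'obrega \cite{un}, for $N=M$. They send each subspace
through a uniformly random basis, compute the resulting transition matrix,
split it into strongly symmetric components, and apply the capacity formula
for symmetric channels. They do not treat inputs of deficient rank.
N\'obrega, Silva and Uch\^oa-Filho \cite{nsu} randomize at both ends so that
$H$ becomes uniform given its rank. For such $H$ they find the constant-rank
capacity and show that it is asymptotically optimal in $T$. The case of
independent uniform entries is studied in \cite{jmfd}, and the case of an
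arbitrarily varying $H$ with known rank distribution in \cite{jyy}.

The later paper \cite{journal} points out that subspace coding leads to a
non-concave maximization. There, $\alpha$-type inputs are used to give a
lower bound, the best such inputs are characterized, and that bound is shown
to be tight when the choice of bases does not affect the subspace channel.

\subsection{Summary of Our Work}

Our proof of the lower bound is one inequality: the entropy of the
transmitted subspace, given the received one, is at most the logarithm of the
number of candidates. It needs no random basis, no transition matrix and no
capacity formula. One symmetry observation then shows that the uniform
full-rank input meets the bound exactly.

For tightness we compare each input subspace with one fixed output
distribution. Full-dimensional subspaces sent through a random basis
contribute exactly the lower bound, and a crude estimate disposes of all
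smaller subspaces at once. There is no reduction to symmetric inputs and no
differentiation.

We do not prove \cite[Theorem 5]{yang} as printed, because it is false. The
equality case of our counting argument yields counterexamples and identifies
the missing hypothesis. As a supplement, we find the limit of the error as
$T\to\infty$.

The general devices are classical. Counting compatible inputs underlies
Forney's bound for decoding without undetected errors \cite{forney}.
Comparison with a fixed output distribution is the sufficiency half of the
usual capacity conditions \cite[Theorem 4.5.1]{gallager}. The supplement uses
a second-moment argument of the kind familiar from the approximation of
output statistics \cite{hv}. The proofs below assume only elementary linear
algebra and the basic properties of entropy and relative entropy.

\subsection{Organization}

Notation and one count are given in \S\ref{sec:pre}. The bounds
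\eqref{eq:main} are proved in \S\ref{sec:bound}, and tightness is settled in
\S\ref{sec:opt}. The supplement is proved in the appendix, on which nothing
else depends.

\section{Preliminaries}\label{sec:pre}

Throughout, $T\geq M\geq1$ and $\log$ has base $2$. We write $\ent$ for
entropy, $D$ for relative entropy, $\lspan{\cdot}$ for column space, and
$v\leq u$ for inclusion of subspaces. Put
\begin{equation*}
  U=\lspan{X},\qquad V=\lspan{Y}=X\lspan{H},\qquad
  K=\rk(H),\qquad p(s)=\Pr\{K=s\}.
\end{equation*}
Then $V\leq U$ and $\dim V\leq K$, and $\dim V=K$ whenever $X$ has rank $M$.
A subspace code may use any distribution for $U$ and any rule for choosing
$X$ given $U$. So, as in \cite{yang},
\begin{equation*}
  C=\max_{p_X}I(X;Y),\qquad \CSS=\max_{p_X}I(U;V),
\end{equation*}
and a bar denotes division by $T\log q$.

The number of linearly independent $s$-tuples in $\F^m$ is
$\chi^m_s=\prod_{i=0}^{s-1}(q^m-q^i)$. Let $\zeta^m_s=q^{-ms}\chi^m_s$, and
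for $0\leq s\leq M$ define
\begin{equation*}
  f(s)=\frac{\chi^T_s}{\chi^M_s}=\prod_{i=0}^{s-1}\frac{q^T-q^i}{q^M-q^i},
  \qquad L=\E[\log f(K)].
\end{equation*}
Every factor in this product is at least $q^{T-M}$.

Let $\G$ be the set of $M$-dimensional subspaces of $\F^T$. An
\emph{$s$-flag} is a pair $(u,v)$ with $u\in\G$, $v\leq u$ and $\dim v=s$.
Any $s$-flag is mapped to any other by an invertible matrix: for each flag,
extend a basis of $v$ to $u$ and then to $\F^T$, and send one basis to the
other.

\begin{lemma}\label{lem:count}
A subspace of $\F^T$ of dimension $s\leq M$ lies in exactly $|\G|/f(s)$
members of $\G$.
\end{lemma}
\begin{IEEEproof}
By a change of basis, all $\chi^T_s$ independent $s$-tuples of $\F^T$ lie in
the same number $c$ of members of $\G$. Each member contains $\chi^M_s$ such
tuples. Hence $c\,\chi^T_s=|\G|\,\chi^M_s$.
\end{IEEEproof}

\section{Subspace Coding for Linear Operator Channels}\label{sec:bound}

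\subsection{Lower Bound of the Maximum Achievable Rate}

\begin{lemma}\label{lem:list}
Let $U$ be uniform on $\G$, and let the basis $X$ of $U$ be chosen by any
rule. Then $I(U;V)\geq L$. Equality holds if and only if, given $V$, the
subspace $U$ is uniform on the members of $\G$ that contain $V$.
\end{lemma}

\begin{theorem}\label{thm:main}
For every distribution of $H$ and every $T\geq M$,
\begin{equation*}
  (1-M/T)\E[K]+\epsilon(T,q)=\frac{L}{T\log q}
  \leq\bar C_{\text{SS}}\leq\bar C\leq\E[K],
\end{equation*}
where
\begin{equation*}
  0\leq\epsilon(T,q)\,T\log q=\E\left[\log\frac{\zeta^T_K}{\zeta^M_K}\right]
  <1.8.
\end{equation*}
If $X$ is uniform on the matrices of rank $M$, then $I(U;V)=L$.
\end{theorem}

\textbf{Remark:} The formula shows that $\epsilon(T,q)>0$ unless $T=M$ or
$H=0$ almost surely.

\subsection{Proofs}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:list}]
The output $V$ has dimension $K$ and lies in $U$. By Lemma~\ref{lem:count},
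it leaves at most $|\G|/f(K)$ candidates for $U$. Therefore
\begin{equation*}
  I(U;V)=\log|\G|-\ent(U|V)\geq\log|\G|-\E\left[\log\frac{|\G|}{f(K)}\right]
  =L,
\end{equation*}
with equality exactly when the candidates are equally likely.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:list} gives $\CSS\geq L$. If $X$ is uniform on the matrices of
rank $M$, then so is $\Phi X$ for each invertible $\Phi$, and so
$(\Phi U,\Phi V)$ has the law of $(U,V)$. Thus, for each $s$,
\begin{equation}\label{eq:flags}
  \text{all $s$-flags are equally likely values of $(U,V)$.}
\end{equation}
This is the equality case of Lemma~\ref{lem:list}.

Data processing gives $\CSS\leq C$. Since $X$ and $H$ are independent, and
each of the $T$ rows of $Y$ lies in the row space of $H$,
\begin{equation*}
  I(X;Y)\leq I(X;Y|H)\leq\ent(Y|H)\leq T\E[K]\log q.
\end{equation*}

Finally, $f(s)=q^{(T-M)s}\zeta^T_s/\zeta^M_s$ gives the expression for $L$,
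and the bounds on $\epsilon(T,q)$ follow from
\begin{equation*}
  1\geq\zeta^T_s\geq\zeta^M_s\geq\prod_{j\geq1}(1-2^{-j})
  \geq\frac12\cdot\frac34\cdot\frac78\cdot\frac{15}{16}
  \Big(1-\sum_{j\geq5}2^{-j}\Big)>0.288>2^{-1.8}.
\end{equation*}
\end{IEEEproof}

\section{Optimal Inputs for Subspace Coding}\label{sec:opt}

\subsection{Regular LOCs}

Let $n_s$ be the number of $s$-dimensional subspaces of $\F^M$. We need only
$n_s\leq q^{M^2}$, which holds because every subspace of $\F^M$ is the column
space of an $M\times M$ matrix.

\begin{definition}
Following \cite{yang}, $H$ is \emph{regular} if
$p_{\min}=\min_{0\leq s\leq M}p(s)$ is positive, and an input is
\emph{$\alpha$-type} if matrices with the same row space are equally likely.
We call $H$ \emph{balanced} if $\Pr\{\lspan{H}=w\}=p(s)/n_s$ for every $s$
and every $s$-dimensional $w\leq\F^M$.
\end{definition}

\begin{theorem}\label{thm:tight}
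Let $H$ be regular and
\begin{equation*}
  T\geq T_1=M+\frac{M^2+\log_q(1/p_{\min})}{p(M)}.
\end{equation*}
Then $L$ is the maximum of $I(U;V)$ over $\alpha$-type inputs. If $H$ is also
balanced, then $\CSS=L$. In both cases the uniform input on the matrices of
rank $M$ is optimal.
\end{theorem}

A LOC is called \emph{uniform} in \cite{yang} if $\Pr\{\bX H=\bY\}$ depends
only on $\lspan{\bX}$ and $\lspan{\bY}$. An $H$ with independent uniform
entries is an example, since the columns of $\bX H$ are then independent and
uniform on $\lspan{\bX}$. This $H$ is regular when $M\leq N$, so the next
statement recovers the capacity formula given for it in \cite{yang}.

\begin{corollary}\label{cor:uniform}
A uniform LOC has $C=\CSS$ and a balanced $H$. If it is also regular, then
$C=L$ for $T\geq T_1$.
\end{corollary}

\subsection{The Choice of Bases}

Balance cannot be omitted from Theorem~\ref{thm:tight}.

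\begin{theorem}\label{thm:strict}
If $H$ is not balanced, then $\CSS>L$ for every $T>M$. Hence, for regular $H$
and $T\geq T_1$, we have $\CSS=L$ if and only if $H$ is balanced.
\end{theorem}

For example, let $M=N=2$, and let $H$ equal $0$, $\mathrm{diag}(1,0)$ or the
identity, each with probability $1/3$. This $H$ is regular but not balanced,
so it contradicts \cite[Theorem 5]{yang}. The gain is easy to see for $q=2$
and $T=3$. Match the seven planes of $\F^3$ with seven distinct lines that
they contain, and send each plane with its line spanned by the first column.
Every nonzero output then identifies the plane. The rate is $\frac23\log7$,
while $L=\frac23\log7-\frac13\log3$.

\textbf{Remark:} The step that fails in \cite{yang} is the reduction to
$\alpha$-type inputs (Theorem 3 there). It averages the input over invertible
matrices and relies on concavity. But this averaging also changes the channel
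from $U$ to $V$, and mutual information is convex in the channel.

The size of the error is measured by the distance of $H$ from balance,
\begin{equation*}
  \Delta=\sum_{w\leq\F^M}\Pr\{\lspan{H}=w\}
  \log\frac{\Pr\{\lspan{H}=w\}}{p(\dim w)/n_{\dim w}}.
\end{equation*}
This is a relative entropy, so $\Delta\geq0$, with equality exactly for
balanced $H$. In the example, $\Delta=\frac13\log(q+1)$.

\begin{theorem}\label{thm:gap}
For regular $H$ and $T\geq T_1$,
\begin{equation*}
  L+\Delta-q^{M^2-T}\log e\leq\CSS\leq L+\Delta.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\subsection{Proofs}

Under the uniform input on the matrices of rank $M$, let $Q$ be the law of
$V$, and let $W_u$ be its law given $U=u$. Thus $W_u$ is the output law when
$u\in\G$ is sent through a uniformly random basis. By \eqref{eq:flags}, each
of the $|\G|n_s$ $s$-flags $(u,v)$ has probability $p(s)/(|\G|n_s)$. With
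Lemma~\ref{lem:count}, this gives
\begin{equation}\label{eq:WQ}
  W_u(v)=\frac{p(s)}{n_s},\qquad Q(v)=\frac{p(s)}{n_sf(s)}.
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:tight}]
The uniform input on the matrices of rank $M$ is $\alpha$-type and achieves
$L$, so only the upper bounds remain. By regularity, $Q$ is positive on all
subspaces of dimension at most $M$. For any input, let $P_u$ be the law of
$V$ given $U=u$. Then
\begin{equation}\label{eq:dual}
  I(U;V)=\sum_u\Pr\{U=u\}\,D(P_u\|Q)-D(p_V\|Q).
\end{equation}
It is therefore enough to show that $D(P_u\|Q)\leq L$ for each $u$ in use.

Suppose that $\dim u=M$. An $\alpha$-type input gives the same probability to
all matrices of rank $M$, so $P_u=W_u$. If instead $H$ is balanced, every
single basis of $u$ produces the law $W_u$, so again $P_u=W_u$. By
\eqref{eq:WQ}, $D(W_u\|Q)=\E[\log f(K)]=L$.

Suppose that $\dim u<M$, with any rule for choosing $X$. Then $\dim V\leq K$
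always, and $\dim V<K$ on the event $K=M$. On that event $f(\dim V)$ lacks at
least one factor of $f(K)$, and every factor is at least $q^{T-M}$. Using
\eqref{eq:WQ} and the independence of $H$ and $U$, we get
\begin{align}
  D(P_u\|Q)&\leq\E\left[\log\frac1{Q(V)}\,\Big|\,U=u\right]
  \leq\log\frac{q^{M^2}}{p_{\min}}+\E[\log f(\dim V)\mid U=u]\nonumber\\
  &\leq\log\frac{q^{M^2}}{p_{\min}}+L-p(M)(T-M)\log q\leq L,
  \label{eq:low}
\end{align}
where the last step is the condition $T\geq T_1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:uniform}]
The law of $Y$ depends on $X$ only through $U$. Given $(U,V)$, the matrix $Y$
is uniform on the matrices with column space $V$. Hence
$I(X;Y)=I(U;Y)=I(U;V)$ for every input. Moreover, all bases $\bX$ of a fixed
$u\in\G$ give $V$ the same law, which must equal their average $W_u$. So
$\Pr\{\lspan{H}=w\}=W_u(\bX w)$, and $H$ is balanced by \eqref{eq:WQ}. Now
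apply Theorem~\ref{thm:tight}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:strict}]
Choose $w\leq\F^M$, of dimension $s$, with $\Pr\{\lspan{H}=w\}\neq p(s)/n_s$.
Then $s<M$, because $n_M=1$. Fix a basis $\bX_0$ of some $u_0\in\G$, and put
$v=\bX_0w$. Since $s<M<T$, some other $u_1\in\G$ also contains $v$.

Let $U$ be uniform on $\G$. Send $u_0$ through $\bX_0$, and every other
subspace through a uniformly random basis. Then
\begin{equation*}
  \Pr\{V=v\mid U=u_0\}=\Pr\{\lspan{H}=w\}\neq p(s)/n_s=\Pr\{V=v\mid U=u_1\}.
\end{equation*}
So $V=v$ has positive probability, and given this event the candidates $u_0$
and $u_1$ are not equally likely. The inequality in Lemma~\ref{lem:list} is
therefore strict.
\end{IEEEproof}

\section{Concluding Remarks}

The lower bound of \cite{yang} uses two facts about the channel: the received
subspace lies in the transmitted one, and its dimension is the rank of $H$.
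Every rule for choosing bases achieves at least $L$, and the uniformly random
basis is a worst such rule. This is why the bound can be tight only when the
choice of bases is immaterial, once $T>M$.

We have not tried to minimize $T_1$. The channel training codes in the second
half of \cite{yang} are a separate topic and are not considered here.

\appendix[Proof of Theorem~\ref{thm:gap}]

If $\bX$ has rank $M$, the map $w\mapsto\bX w$ is injective and preserves
dimension. So \eqref{eq:WQ} shows that the law $P_{\bX}$ of $\bX\lspan{H}$
satisfies
\begin{equation}\label{eq:fixed}
  D(P_{\bX}\|Q)=L+\Delta.
\end{equation}
By convexity of relative entropy, $D(P_u\|Q)\leq L+\Delta$ for every $u\in\G$
and every rule for choosing its basis. Together with \eqref{eq:dual} and
\eqref{eq:low}, this proves the upper bound.

For the lower bound, draw one basis $B_u$ for each $u\in\G$, uniformly and
independently, and then keep these bases fixed. Let $U$ be uniform on $\G$
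and $X=B_U$. The law of $V$ is $R=|\G|^{-1}\sum_uP_{B_u}$. By \eqref{eq:dual}
and \eqref{eq:fixed}, this input has
\begin{equation*}
  I(U;V)=L+\Delta-D(R\|Q).
\end{equation*}

Now average over the draw. For each $v$, the number $R(v)$ is an average of
$|\G|$ independent variables with values in $[0,1]$, and its mean is $Q(v)$.
Its variance is therefore at most $Q(v)/|\G|$. The variance is zero if
$\dim v=M$, since then $R(v)=p(M)/|\G|$ for every draw. There are at most
$q^{T(M-1)}$ subspaces of dimension less than $M$, as each is spanned by
$M-1$ vectors. Also $|\G|=f(M)\geq q^{(T-M)M}$, by Lemma~\ref{lem:count} with
$s=M$. From $\ln x\leq x-1$ we obtain
\begin{equation*}
  \E[D(R\|Q)]\leq(\log e)\sum_{v:\dim v\leq M}\frac{\mathrm{Var}\,R(v)}{Q(v)}
  \leq(\log e)\frac{q^{T(M-1)}}{q^{(T-M)M}}=q^{M^2-T}\log e.
\end{equation*}
Some draw does at least as well as this average, which proves the lower
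bound.

\end{document}
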